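\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}

\newcommand{\nc}{\newcommand}
\nc{\bC}{\mathbb C}\nc{\bN}{\mathbb N}\nc{\bT}{\mathbb T}\nc{\bZ}{\mathbb Z}
\nc{\bv}{{\mathbf v}}\nc{\bw}{{\mathbf w}}
\nc{\NN}{\mathbf N}\nc{\MM}{\mathbf M}\nc{\EE}{\mathbf E}
\nc{\cA}{\mathcal A}\nc{\cB}{\mathcal B}\nc{\cE}{\mathcal E}\nc{\cH}{\mathcal H}
\nc{\cI}{\mathcal I}\nc{\cJ}{\mathcal J}\nc{\cK}{\mathcal K}\nc{\cM}{\mathcal M}
\nc{\cN}{\mathcal N}\nc{\cO}{\mathcal O}\nc{\cR}{\mathcal R}\nc{\cS}{\mathcal S}
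\nc{\sA}{\mathsf A}
\nc{\g}{\mathfrak g}\nc{\fn}{\mathfrak n}\nc{\ff}{\mathfrak f}
\nc{\fF}{\mathfrak F}\nc{\fX}{\mathfrak X}\nc{\wM}{\widetilde{\mathfrak M}}
\nc{\oA}{\overline{\mathcal A}{}}\nc{\oE}{\overline{\mathcal E}{}}
\nc{\oR}{\overline R}\nc{\oP}{\overline P{}}
\nc{\la}{\lambda}\nc{\om}{\omega}\nc{\T}{\otimes}
\nc{\pt}{\mathrm{pt}}\nc{\torus}{\bC^\times}
\nc{\Hom}{\operatorname{Hom}}\nc{\Spec}{\operatorname{Spec}}
\nc{\eu}{\operatorname{eu}}\nc{\shf}{\operatorname{sh}}

\title[K-theoretic Hikita conjecture]{A direct proof of the K-theoretic Hikita conjecture for quiver gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dumanski and Krylov deduced the equivariant K-theoretic Hikita conjecture for a quiver gauge theory from the homological conjecture for a family of auxiliary theories. We give a short direct proof of the K-theoretic conjecture for every quiver and every flavor torus, with no homological hypothesis. Both sides are identified with one quotient of a ring of symmetric Laurent polynomials, defined by a shuffle product. Neither completed Coulomb branches nor the Riemann--Roch theorem are used. The same argument, read additively, proves the homological conjecture.
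\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A quiver $Q$ with a dimension vector $\bv$ and a framing vector $\bw$ defines a gauge theory $(G_\bv,\NN)$. Two symplectically dual varieties are attached to it: the Nakajima quiver variety $\wM$ and the Coulomb branch $\cM$ of Braverman--Finkelberg--Nakajima. Hikita-type conjectures express the topology of the first through a fixed point scheme of the second.

\subsection{Homological Hikita conjecture}
The variety $\wM$ depends on a character $\nu$ of $G_\bv$. We assume that $\nu$ is \emph{regular}, which means that every semistable point in the zero fiber of the moment map is stable. The same character defines an action of $\torus$ on $\cM$. A flavor torus $F$ acts on $\wM$ and gives a deformation $\cM_\ff$ of $\cM$ over $\ff=\operatorname{Lie}F$. The conjecture of Hikita \cite{Hik17}, in the equivariant form due to Nakajima, asks for an isomorphism of graded $H^*_{G_\bv\times F}(\pt)$-algebras
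\begin{equation}\label{eq:homological}
H^*_F(\wM)\simeq\bC[\cM_\ff^\nu].
\end{equation}
The fixed locus on the right is taken as a scheme.

\subsection{K-theoretic Hikita conjecture}
Let $\cM^\times_F$ be the K-theoretic Coulomb branch, deformed over $F$. Dumanski and Krylov \cite{DK25} conjectured an isomorphism of $K_{G_\bv\times F}(\pt)$-algebras
\begin{equation}\label{eq:K}
K^F(\wM)\simeq\bC[(\cM^\times_F)^\nu];
\end{equation}
see \cite{Zho23} for the hypertoric case. Their main result \cite[Theorem~B]{DK25}, in its full form, says that \eqref{eq:K} holds provided that \eqref{eq:homological} holds for the theories $(Z_{G_\bv}(s),\NN^{(s,f)})$, for all semisimple $(s,f)\in G_\bv\times F$. We prove the conclusion without this hypothesis.

\begin{thmx}[See Theorem~\ref{thm:K}]\label{thmx:K}
The isomorphism \eqref{eq:K} holds for every finite quiver $Q$, all $\bv,\bw$, every flavor torus $F$ and every regular $\nu$.
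\end{thmx}

The proof has an additive version.

\begin{thmx}[See Theorem~\ref{thm:H}]\label{thmx:H}
The isomorphism \eqref{eq:homological} holds in the same generality.
\end{thmx}

These statements contain Theorems A, B and C of \cite{DK25}, with no restriction on the framing in types $E_7$ and $E_8$.

\subsection{Outline of the proof}
We treat the framing as an extra vertex, so that the dimension vector becomes $d=(\bv,1)$ and $\nu$ becomes a linear form $\theta$ with $\theta(d)=0$. We also keep one extra equivariant parameter $t$ until the last step. Let $R_c$ be the ring of symmetric Laurent polynomials attached to a dimension vector $c$. Allowing one fixed denominator for each $c$ gives a shuffle algebra $\cH=\bigoplus\cH_c$ with $R_c\subset\cH_c$. We show that the relations on both sides of \eqref{eq:K} are given by the ideal
\begin{equation}\label{eq:ideal}
R_d\ \cap\sum_{\theta(a)>0}\cH_a*\cH_{d-a}.
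\end{equation}

On the quiver side, this ideal comes from stratifying the unstable locus by the dimension $a$ of the destabilizing submodule.

On the Coulomb side, there are monopole operators of each degree $0<a\le d$, and those of degree $d$ are the multiples of one invertible element $U$. They generate the positive part of the Coulomb branch algebra, and the relations among them are quadratic. It follows that $p\in R_d$ vanishes on the fixed locus exactly when $pU$ is a sum of products of operators of smaller degree. Such products are computed by shuffle products of Laurent polynomials.

The two answers differ only in that denominators are allowed on the quiver side. The key step, Proposition~\ref{prop:denominators}, removes them by expanding a shuffle product in a Laurent series.

\subsection{Relation to previous results}

\subsubsection{Other proofs}
The proof in \cite{DK25} compares the two sides of \eqref{eq:K} in the formal neighborhood of each point of $\Spec K_{G_\bv\times F}(\pt)$. It computes fixed loci of semisimple elements on both sides and applies nonabelian localization. It then needs an equivariant Riemann--Roch isomorphism for the space of triples, compatible with convolution \cite[Theorem~D]{DK25}. Finally it needs \eqref{eq:homological}. In types ADE this is obtained from \cite{KTWWY19} and a study of generalized slices, and for the Jordan quiver from \cite{KS25}.

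A proof of \eqref{eq:homological} for all quivers was recently given in \cite{OAI26}; see also the notes \cite{Web26}, which we know only through \cite{VV26}. That proof uses constructible sheaves on lattice correspondences for one inclusion of ideals. For the other it adds loops to the quiver, compares a Hilbert series with Hausel's formula for Betti numbers, and removes the loops by a deformation. Comparison maps have also been constructed microlocally \cite{VV26} and by quasimaps \cite{BT26}. The statements of Theorems~\ref{thmx:K} and~\ref{thmx:H} therefore follow from \cite{OAI26} and \cite{DK25} taken together. Our contribution is the proof, which uses none of the steps just listed.

Beyond standard equivariant K-theory \cite[Chapter~5]{CG97}, we use three inputs: Kirwan surjectivity, Nakajima's formula for the diagonal of $\wM$, and the embedding of a Coulomb branch into difference operators. They are stated in Sections~\ref{sec:kernel} and~\ref{sec:BFN}. The first and the third are also inputs of \cite{DK25}. We do not treat the quantized conjecture, and we neither need nor reprove \cite[Theorem~D]{DK25}.

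\subsubsection{Origins of the tools}
Our shuffle product is that of the preprojective Hall algebra \cite{YZ18,Neg23}. Its relation to Coulomb branches is studied in \cite{Tsy23,JN26a,JN26b,MW26}, and Lemma~\ref{lem:shuffle-monopole}(b) is a form of the homomorphism constructed there. The expansion in Proposition~\ref{prop:denominators} is the usual coproduct of a shuffle algebra, used as in the Milnor--Moore freeness argument. Section~\ref{sec:quiver} is modeled on the description of tautological relations for quiver moduli \cite{FR18} and on hyperk\"ahler abelianization \cite{HP05}. Generation by monopole operators, Lemma~\ref{lem:generation}, is due to \cite[Section~6]{BFN18} and \cite{Wee19}, and Proposition~\ref{prop:quadratic} is a straightening law of the kind familiar from standard monomial theory. Lemma~\ref{lem:fixed} is immediate for generic $\nu$. For other regular $\nu$, its homological version is proved in \cite{OAI26}, also by means of the framing vertex, shuffle products and complementary monopoles. We include proofs of all these statements.

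\subsection{Organization of the paper}
Section~\ref{sec:shuffle} introduces the shuffle algebra and proves Proposition~\ref{prop:denominators}. The ideal \eqref{eq:ideal} is found on the quiver side in Section~\ref{sec:quiver} and on the Coulomb side in Section~\ref{sec:coulomb}. The two theorems are deduced in Section~\ref{sec:hikita}.

\section{Quiver gauge theories and shuffle algebras}\label{sec:shuffle}

All K-groups and homology groups have complex coefficients. We write $K^G$ for the K-group of equivariant coherent sheaves and $K_G$ for that of vector bundles. For a character $\chi$ of a torus, put $[\chi]=1-\chi^{-1}$. The Euler class $\eu(E)=\sum_k(-1)^k\Lambda^kE^*$ of a representation $E$ is the product of the $[\chi]$ over its weights. Note that $[\chi]$ and $[\chi^{-1}]$ differ by a unit.

\subsection{The framing vertex}\label{sec:setting}
Let $Q$ be a finite quiver with vertex set $Q_0$; loops and multiple arrows are allowed. Following \cite{CB01}, add a vertex $\infty$ and $w_i$ arrows $i\to\infty$ for each $i\in Q_0$. Put $I=Q_0\sqcup\{\infty\}$ and $d=(\bv,1)$. For $c\in\bN^I$, let
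\[
G_c=\prod_{i\in I}GL_{c_i},\qquad \NN_c=\bigoplus_{h\colon i\to j}\Hom(\bC^{c_i},\bC^{c_j}),\qquad \MM_c=\NN_c\oplus\NN_c^*.
\]
Let $Z_c\subset\MM_c$ be the zero fiber of the moment map $\mu\colon\MM_c\to\g_c^*\simeq\g_c$. Its points are modules over the preprojective algebra. We have $\NN=\NN_d$ and $G_d=G_\bv\times\torus$, where the second factor consists of the scalars and acts trivially on $\NN$.

A flavor torus $F$ is any torus acting linearly on $\NN$ and commuting with $G_\bv$. We may assume that $F$ scales each arrow $h$ by a character $m_h$. Indeed, diagonalizing $F$ on the multiplicity spaces of the $G_\bv$-module $\NN$ achieves this away from the invariants $\NN^{G_\bv}$. The action on the invariants can be changed freely, since they only contribute a vector space factor to the quiver variety and to the space of triples.

By King's criterion \cite{Kin94}, $\nu$ corresponds to a linear form $\theta\colon\bZ^I\to\bZ$ with $\theta(d)=0$, equal to $\nu$ on $\bZ^{Q_0}$ up to an overall sign. Write $\theta(V)=\theta(\dim V)$. A module with $\theta(V)=0$ is semistable if $\theta\le0$ on its submodules, and stable if $\theta<0$ on its nonzero proper submodules. Regularity means that $Z_d^{ss}=Z_d^s$. The quiver variety is $\wM=Z_d^s/G_\bv$; it may be empty.

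We write $a\le b$ for the coordinatewise order on $\bZ^I$. Call $\theta$ \emph{generic} if $\theta(a)\ne0$ for all $0<a<d$. No such $a$ is proportional to $d$, so there is a generic $\theta'$ that has the same sign as $\theta$ at every $0<a<d$ with $\theta(a)\ne0$. Then $\theta$-stable implies $\theta'$-stable, which implies $\theta$-semistable. Hence replacing a regular $\theta$ by $\theta'$ does not change $\wM$.

We also fix a numbering $i_1,i_2,\dots$ of $I$, and let $\prec$ be the total order on $\bZ^I$ that compares the sequences $(\theta(a),-a_{i_1},-a_{i_2},\dots)$ lexicographically. It is compatible with addition.

\subsection{The shuffle product}
Let $\bT=F\times\torus$. Let $t$ be the tautological character of the second factor, and put $q=t^2$. This factor acts on $\MM_c$ by $t^{-1}$, so that $\mu$ is an equivariant map to $q^{-1}\g_c$.

Our variables are colored by $I$, and the size $|X|$ of a set of variables is an element of $\bN^I$. The ring $R_c=K_{G_c\times\bT}(\pt)$ consists of the Laurent polynomials over $\bC[\bT]$ in a set of variables of size $c$ that are symmetric in each color. Unmarked tensor products are over $\bC[\bT]$. For variables $x,y$ of colors $i,j$, put
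\begin{equation}\label{eq:kernels}
\gamma(x,y)=\frac{\prod_{h\colon i\to j}[t^{-1}m_hy/x]}{[x/y]^{\delta_{ij}}},\qquad \zeta(x,y)=\gamma(x,y)\,\gamma(y,qx).
\end{equation}
For sets of variables, $\gamma(X,Y)$ and $\zeta(X,Y)$ denote the products over all $x\in X$, $y\in Y$. If a rational function $f$ is symmetric in each of two sets of variables, of sizes $a$ and $b$, define
\[
\shf(f)(X)=\sum_{X=X_1\sqcup X_2,\ |X_1|=a}f(X_1,X_2)\,\zeta(X_1,X_2),\qquad |X|=a+b.
\]
The shuffle product $g*h=\shf(g\T h)$ is associative. Put
\[
e_c=\eu(q^{-1}\g_c),\qquad \cH_c=e_c^{-1}R_c.
\]

For $c=a+b$, fix a graded subspace of dimension $a$ in $\bigoplus_i\bC^{c_i}$. Let $G_{a,b}\subset G_c$ and $\MM_{a,b}\subset\MM_c$ consist of the elements that preserve it, and let $\fn$ be the nilradical of $\g_{a,b}=\operatorname{Lie}G_{a,b}$. The proper map $\pi\colon G_c\times^{G_{a,b}}\MM_{a,b}\to\MM_c$ induces $\pi_*\colon R_a\T R_b\to R_c$.

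\begin{lem}\label{lem:push}
We have $e_c\cdot(\cH_a*\cH_b)=\pi_*\bigl(\eu(q^{-1}\fn)\cdot(R_a\T R_b)\bigr)$. In particular, $\cH=\bigoplus_c\cH_c$ is an algebra.
\end{lem}

\begin{proof}
By the fixed point formula on $G_c/G_{a,b}$, the class $\pi_*f$ is the sum over the splittings $X=X_1\sqcup X_2$ of $f\cdot\eu(\MM_c/\MM_{a,b})/\eu(\g_c/\g_{a,b})$. By \eqref{eq:kernels}, up to a unit of $R_a\T R_b$,
\[
\zeta(X_1,X_2)=\frac{\eu(\MM_c/\MM_{a,b})}{\eu(\g_c/\g_{a,b})\,\eu(q^{-1}(\g_c/\g_{a,b}))}.
\]
It remains to note that $e_c=e_ae_b\,\eu(q^{-1}\fn)\,\eu(q^{-1}(\g_c/\g_{a,b}))$.
\end{proof}

\subsection{Removing denominators}
Let $\cS\subset\cH$ be the subalgebra generated by all the $R_c$. Each $\cS_c$ is an $R_c$-module, because a symmetric factor can be moved inside a shuffle sum. Put
\[
\cJ_c=\sum_{a+b=c,\ \theta(a)>0}\cH_a*\cH_b.
\]

\begin{prop}\label{prop:denominators}
For every $c$ we have $\cS_c\cap\cJ_c=\sum_{a+b=c,\ \theta(a)>0}\cS_a*\cS_b$.
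\end{prop}

\begin{proof}
Let $|X|=a$ and $|Y|=b$. For $s\in\cH_{a+b}$, let $\Delta s(X,Y)$ be the expansion of
\[
s(zX,Y)/\zeta(zX,Y)
\]
as a Laurent series in $z^{-1}$. The denominators that mix $X$ and $Y$ have the form $[\chi(zx/y)^{\pm1}]$, with $\chi$ a character of $\bT$. Their inverses expand with Laurent polynomial coefficients. So the coefficients of $\Delta s$ lie in $\cH_a\T\cH_b$, and they lie in $R_a\T R_b$ if $s\in R_{a+b}$. For $g\in\cH_{a'}$ and $h\in\cH_{a+b-a'}$, the definition of the product gives
\begin{equation}\label{eq:coproduct}
\Delta(g*h)=\sum\Delta g(X_1,Y_1)\,\Delta h(X_2,Y_2)\,\frac{\zeta(Y_1,zX_2)}{\zeta(zX_2,Y_1)}\,\zeta(X_1,X_2)\,\zeta(Y_1,Y_2).
\end{equation}
The sum is over $X=X_1\sqcup X_2$ and $Y=Y_1\sqcup Y_2$ with $|X_1|+|Y_1|=a'$. Group the terms by the sizes $a_k=|X_k|$ and $b_k=|Y_k|$. The fraction expands with coefficients in $R_{a_2}\T R_{b_1}$, so each group has coefficients in
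\begin{equation}\label{eq:four}
(\cH_{a_1}*\cH_{a_2})\T(\cH_{b_1}*\cH_{b_2}).
\end{equation}
For the same reason, induction on the number of factors shows that for $s\in\cS_{a+b}$ the coefficients of $\Delta s$ lie in the image of $\cS_a\T\cS_b$.

Now let $a+b=c$ and $\theta(a)>0$. Put $\cJ_{\succ a}=\sum_{a'\succ a}\cH_{a'}*\cH_{c-a'}$. Suppose that $s\in\cS_c$ satisfies
\[
s\equiv\shf(f)\pmod{\cJ_{\succ a}}\qquad\text{for some }f\in\cH_a\T\cH_b.
\]
We claim that $s$ is congruent modulo $\cJ_{\succ a}$ to an element of $\cS_a*\cS_b$. The proposition follows: given $s\in\cS_c\cap\cJ_c$, subtract such elements successively, for the finitely many $a\le c$ with $\theta(a)>0$ in increasing $\prec$-order.

The element $s$ is a sum of products $g*h$ with $a'\succeq a$. Apply $\shf$ to the coefficients of \eqref{eq:coproduct}. It maps \eqref{eq:four} into $\cH_{a_1}*\cH_{a_2}*\cH_{b_1}*\cH_{b_2}$, which lies in $\cJ_{\succ a}$ if $a_1\succ a$ or $b_1\succ0$. If neither holds, then $a_1+b_1=a'\succeq a$ forces $a'=a_1=a$ and $b_1=0$. The corresponding term of \eqref{eq:coproduct} is $g(zX)h(Y)$. Therefore, coefficient by coefficient,
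\[
\shf(\Delta s)\equiv\shf\bigl(f(zX,Y)\bigr)\pmod{\cJ_{\succ a}}.
\]
The coefficients on the left lie in $\cS_a*\cS_b$. The right side is a Laurent polynomial in $z$, since $e_a(zX)=e_a(X)$, and its finitely many coefficients add up to $\shf(f)$. This proves the claim.
\end{proof}

\section{K-theory of quiver varieties}\label{sec:quiver}

\subsection{Classes on the unstable locus}
In the following lemma $\theta$ need not be generic.

\begin{lem}\label{lem:unstable}
Let $\theta(c)=0$. If $p\in R_c$ restricts to zero in $K_{G_c\times\bT}(Z_c^{ss})$, then $p\in\cJ_c$.
\end{lem}

\begin{proof}
The Koszul complex of $\mu$ defines a class in $K^{G_c\times\bT}(Z_c)$ whose direct image on $\MM_c$ is $e_c$. Its product with $p$ vanishes on $Z_c^{ss}$, so it comes from the unstable locus. It therefore suffices to show that every class on the unstable locus of $Z_c$ has direct image in $e_c\cJ_c$.

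The submodules of $V\in Z_c$ on which $\theta$ is maximal are closed under intersection, because $\theta(S\cap S')+\theta(S+S')=\theta(S)+\theta(S')$. The smallest of them, $V'$, is the unique submodule of $\prec$-maximal dimension. With $V''=V/V'$, it is characterized by the open conditions
\begin{equation}\label{eq:torsion}
\theta>0\text{ on nonzero quotients of }V',\qquad \theta\le0\text{ on submodules of }V''.
\end{equation}
These imply $\Hom(V',V'')=0$. The module $V$ is unstable exactly when $\theta(V')>0$.

Fix $a+b=c$ with $\theta(a)>0$. Let $Z^{\succeq a}\supset Z^{\succ a}$ be the closed sets of modules that have a submodule of dimension $\succeq a$, respectively $\succ a$. Put $Z_{a,b}=Z_c\cap\MM_{a,b}$, and let $Z^\circ\subset Z_{a,b}$ be the open set where the fixed subspace satisfies \eqref{eq:torsion}. The map $\pi$ sends $G_c\times^{G_{a,b}}Z_{a,b}$ into $Z^{\succeq a}$, and the preimage of $Z^{\succeq a}\setminus Z^{\succ a}$ is $G_c\times^{G_{a,b}}Z^\circ$. Over this stratum the map is proper and bijective. It is also unramified, since the tangent space to a fiber is $\Hom(V',V'')=0$. So it is an isomorphism of reduced schemes there.

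Use the localization sequence, descending induction on $a$, and Lemma~\ref{lem:push}. They reduce the lemma to the following statement: every $G_{a,b}\times\bT$-equivariant class on $Z^\circ$ extends to a class on $Z_{a,b}$ whose direct image on $\MM_{a,b}$ is divisible by $\eu(q^{-1}\fn)$. Here $G_{a,b}$ may be replaced by its Levi subgroup $G_a\times G_b$.

Let $\EE\subset\MM_{a,b}$ be the preimage of $Z_a\times Z_b$. It is a vector bundle over $Z_a\times Z_b$. The moment map restricts to a fiberwise linear map $\EE\to q^{-1}\fn$ with kernel $Z_{a,b}$. Under the trace pairing, the cokernel of this map at $(V',V'')$ is dual to $\Hom(V',V'')$. So the map is surjective over the open set \eqref{eq:torsion}, and $Z^\circ$ is a vector bundle over that set.

By homotopy invariance, a class on $Z^\circ$ is pulled back from the base. Extend the class on the base to $Z_a\times Z_b$, pull it back to $\EE$, and multiply by the Koszul complex of $\EE\to q^{-1}\fn$. The result is a class on $Z_{a,b}$ that extends the given one. Its direct image on $\EE$, and hence on $\MM_{a,b}$, is divisible by $\eu(q^{-1}\fn)$.
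\end{proof}

\subsection{The kernel of the Kirwan map}\label{sec:kernel}
Let $\theta$ be generic. A class on $\wM$ is \emph{tautological} if it comes from $K_{G_\bv\times\bT}(\pt)$. We use two known results.
\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} Every class in $K^\bT(\wM)$ is tautological. This is the Kirwan surjectivity of McGerty and Nevins \cite{MN18}. For its equivariant K-theoretic form see \cite[Section~2.4]{AO21} and the last section of \cite{HMSW26}.
\item\label{Q2} The class of the diagonal in $K^\bT(\wM\times\wM)$ is a finite sum $\sum_k\beta'_k\boxtimes\beta_k$ with tautological $\beta_k',\beta_k$. Indeed, the diagonal is the zero scheme of a regular section of the middle cohomology of Nakajima's monad of tautological bundles; see \cite{Nak98} and \cite[Section~3.4]{MN18}.
\end{enumerate}

Write $R=R_d$, and let $x_\infty$ be its variable of color $\infty$. The decomposition $G_d=G_\bv\times\torus$ gives
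\[
R=K_{G_\bv\times\bT}(\pt)[x_\infty^{\pm1}],\qquad K_{G_d\times\bT}(Z_d^s)=K^\bT(\wM)[x_\infty^{\pm1}].
\]

\begin{prop}\label{prop:quiver}
For generic $\theta$, restriction induces an isomorphism
\[
R/(R\cap\cJ_d)\simeq K^\bT(\wM)[x_\infty^{\pm1}].
\]
\end{prop}

\begin{proof}
By \ref{Q1} and Lemma~\ref{lem:unstable}, we only have to show that any $p\in R\cap\cJ_d$ restricts to zero. Let $\fX=\MM_d^s/G_\bv$. The subvariety $i\colon\wM\hookrightarrow\fX$ is the zero scheme of a regular section of the bundle associated with $q^{-1}\g_\bv$, and $e_d=[q^{-1}]\eu(q^{-1}\g_\bv)$. By Lemma~\ref{lem:push}, the class $pe_d$ vanishes on $\MM_d^s$. Thus each coefficient $\alpha\in K^\bT(\wM)$ of the restriction of $p$ satisfies $[q^{-1}]\,i_*\alpha=0$.

The smooth varieties $\wM$ and $\fX$ are projective over affine quotients that $\torus\subset\bT$ contracts to a point. So their $\torus$-fixed loci are projective. Let $\fF$ be the fixed locus in $\wM$ and $\cN$ its normal bundle. The class $\eu(\cN)$ is invertible in $K^F(\fF)((t^{-1}))$, and we put
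\[
\int_{\wM}\alpha=\chi\bigl(\fF,\ \alpha|_\fF/\eu(\cN)\bigr)\in\bC[F]((t^{-1})).
\]
Define $\int_\fX$ in the same way. The excess intersection formula gives $\int_\fX\circ\, i_*=\int_{\wM}$. Tautological classes extend to $\fX$, so $\int_{\wM}\alpha\beta=0$ for every tautological $\beta$.

The class in \ref{Q2} restricts on $\fF\times\fF$ to the direct image of $\eu(\cN)$ from the diagonal. Applying this correspondence to $\alpha|_\fF/\eu(\cN)$, we get
\[
\alpha|_\fF=\sum_k\beta_k'|_\fF\int_{\wM}\alpha\beta_k=0.
\]
Finally, restriction to $\fF$ is injective. Indeed, $\wM$ is filtered by its Bia\l ynicki-Birula strata. These are affine bundles over the components of $\fF$, and the Euler classes of their normal bundles are not zero divisors. Hence $\alpha=0$.
\end{proof}

\section{K-theoretic Coulomb branches}\label{sec:coulomb}

\subsection{Difference operators}\label{sec:BFN}
Let $\cA=K^{G_d\times\bT}(\cR_{G_d,\NN})$ be the quantized K-theoretic Coulomb branch algebra. Here $\cR_{G_d,\NN}$ is the space of triples, and $\torus\subset\bT$ rotates the loop by $q$ and scales $\NN$ by $t$. A bar denotes specialization at $t=1$. Thus $\oA=\cA/(t-1)$ is the commutative algebra $K^{G_d\times F}(\cR_{G_d,\NN})$.

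From now on $X$ is the set of variables of $R=R_d$. A coweight of $G_d$ is a function $\la\colon X\to\bZ$. Its degree in $\bZ^I$ records the sum of its values in each color. Let $\tau_\la$ be the substitution $x\mapsto q^{\la_x}x$. Difference operators are finite sums $\sum f_\la u^\la$ with rational coefficients, where $u^\la u^\eta=u^{\la+\eta}$ and $u^\la f=\tau_\la(f)u^\la$. Let $P_\la$ be the ring of Laurent polynomials in $X$ over $\bC[\bT]$ that are invariant under the stabilizer of $\la$ in the Weyl group, and put
\begin{equation}\label{eq:leading}
\gamma_\la=\prod_{x,y\in X}\ \prod_{0\le n<\la_x-\la_y}\gamma(q^nx,y).
\end{equation}

We use the following description of $\cA$, which comes from localization and the stratification of the affine Grassmannian by orbits. See \cite[Sections~5 and~6]{BFN18} and \cite[Appendix~A]{BFN19}, and \cite[Section~8]{FT19} for K-theory.
\begin{enumerate}[label=(C\arabic*)]
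\item\label{C1} The algebra $\cA$ embeds into the Weyl-invariant difference operators as a $\bZ^I$-graded subalgebra containing $R$.
\item\label{C2} It is the sum, over dominant $\la$, of the left $R$-modules $\cA_{\le\la}$ of classes supported over the Schubert variety of $\la$. We have $\cA_{\le\la}\cA_{\le\eta}\subset\cA_{\le\la+\eta}$. An element of $\cA_{\le\la}$ involves only Weyl conjugates of $u^\eta$ for dominant $\eta\le\la$, in the dominance order.
\item\label{C3} Put $\cA_{<\la}=\sum_{\eta<\la}\cA_{\le\eta}$. The coefficient of $u^\la$, divided by $\gamma_\la$, gives an isomorphism $\cA_{\le\la}/\cA_{<\la}\simeq P_\la$.
\end{enumerate}
These statements specialize at $t=1$ to the same statements for $\oA$.

We identify a subset $S\subset X$ with its indicator function. For $0\le a\le d$, let $\om_a$ be the dominant coweight of this form with $|S|=a$. Put $P_a=P_{\om_a}=R_a\T R_{d-a}$ and $\cE_a=\cA_{\le\om_a}$. Then $\cE_a$ consists of the dressed minuscule monopole operators
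\begin{equation}\label{eq:monopole}
E_a(f)=\sum_{S\subset X,\ |S|=a}f(S,X\setminus S)\,\gamma(S,X\setminus S)\,u^S,\qquad f\in P_a.
\end{equation}
In particular, $\cE_0=R$ and $\cE_d=RU$, where $U=u^X$ is invertible in $\cA$. Let $\cA^+=\bigoplus_{c\in\bN^I}\cA^+_c$ be the sum of the $\cA_{\le\la}$ over all $\la$ with nonnegative values. It is a subalgebra, and $\oA=\oA^+[U^{-1}]$. By \ref{C3}, we have $\oA^+=\cA^+/(t-1)$.

\subsection{Generators and relations}
Call $a_1,\dots,a_k$ a \emph{chain} if its members lie between $0$ and $d$ and are pairwise comparable for $\le$. They may be listed in any order. Every nonnegative dominant coweight is a sum $\la=\om_{a_1}+\dots+\om_{a_k}$ over a chain. The chain is unique up to order and zero terms, since it consists of the sizes of the sets $\{x:\la_x\ge n\}$ for $n\ge1$.

\begin{lem}\label{lem:divisors}
For a chain as above, multiplication $P_{a_1}\T_R\dots\T_RP_{a_k}\to P_\la$ is surjective. Its kernel is generated by the kernels of the same maps for pairs $a_j,a_l$. This remains true at $t=1$.
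\end{lem}

\begin{proof}
The scheme $\Spec R$ parametrizes tuples $D=(D_i)_{i\in I}$ of monic polynomials of degrees $d_i$ with invertible constant terms. Over it, $\Spec P_a$ represents monic divisors of $D$ of degree $a$. Likewise $\Spec P_\la$ represents collections of monic divisors of degrees $a_1,\dots,a_k$ in which, of any two, the smaller divides the larger. Divisibility of monic polynomials is a closed condition, and it is imposed here on pairs.
\end{proof}

\begin{lem}\label{lem:generation}
For a chain listed in any order, $\cA_{\le\la}=\cE_{a_1}\cdots\cE_{a_k}+\cA_{<\la}$. In particular, the $\cE_a$ generate $\cA^+$.
\end{lem}

\begin{proof}
The only way to write $\la=\sum S_j$ with $|S_j|=a_j$ is $S_j=\om_{a_j}$, because $S_j\le\om_{a_j}$ in the dominance order. These subsets are nested. So \eqref{eq:leading} and \eqref{eq:monopole} show that the coefficient of $u^\la$ in $E_{a_1}(f_1)\cdots E_{a_k}(f_k)$ is
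\begin{equation}\label{eq:top}
\gamma_\la\cdot f_1\,\tau_1\bigl(f_2\,\tau_2(f_3\cdots)\bigr),\qquad \tau_j=\tau_{\om_{a_j}}.
\end{equation}
Put $\eta=\la-\om_{a_1}$. Since $\tau_1$ is an automorphism of both $P_{a_1}$ and $P_\la$, Lemma~\ref{lem:divisors} gives $P_{a_1}\tau_1(P_\eta)=\tau_1(P_{a_1}P_\eta)=P_\la$. By induction on $k$, the expressions \eqref{eq:top} span $\gamma_\la P_\la$. Now apply \ref{C3}.
\end{proof}

\begin{prop}\label{prop:quadratic}
The commutative $\oR$-algebra $\oA^+$ is generated by the modules $\oE_a$ with $0<a\le d$. Its ideal of relations is generated by relations that involve products of at most two generators.
\end{prop}

\begin{proof}
Let $\sA$ be the commutative $\oR$-algebra with these generators, subject to all such relations that hold in $\oA^+$. Let $\sA_{\le\la}$ be the sum of the products $\oE_{a_1}\cdots\oE_{a_k}$ in $\sA$ with $\sum\om_{a_j}\le\la$, and define $\sA_{<\la}$ similarly.

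First take $\la=\om_a+\om_b=\om_{\max(a,b)}+\om_{\min(a,b)}$, where $\max$ and $\min$ are coordinatewise. Every dominant $\eta\le\la$ has values in $\{0,1,2\}$, so its chain has at most two nonzero members. By Lemma~\ref{lem:generation}, every element of $\oA_{<\la}$ is therefore a sum of products of at most two generators, each product having total coweight less than $\la$. Hence the following rules, which hold in $\oA^+$ modulo $\oA_{<\la}$ by Lemma~\ref{lem:generation} and \eqref{eq:top}, also hold in $\sA$ modulo $\sA_{<\la}$:
\begin{enumerate}[(i)]
\item $\oE_a\oE_b\subset\oE_{\max(a,b)}\oE_{\min(a,b)}$;
\item if $a$ and $b$ are comparable, the map $f\T g\mapsto E_a(f)E_b(g)$ factors through the multiplication $\oP_a\T_{\oR}\oP_b\to\oP_\la$.
\end{enumerate}

Now let $\la$ be any nonnegative dominant coweight. Rule (i) rewrites any product, modulo $\sA_{<\la}$, in terms of products over the chain of $\la$. The process stops, because applying (i) to an incomparable pair increases the sum of the squares of the total dimensions of the $a_j$. Rule (ii) and Lemma~\ref{lem:divisors} then give a surjection $\oP_\la\to\sA_{\le\la}/\sA_{<\la}$. By \eqref{eq:top}, its composition with the map to $\oA_{\le\la}/\oA_{<\la}\simeq\oP_\la$ is the identity. So $\sA\to\oA^+$ is bijective on each graded piece. By \ref{C2} and induction along the dominance order, it is bijective.
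\end{proof}

\begin{cor}\label{cor:indecomposable}
The map from $\oR$ to $\cB=\oA^+/(U-1,\ \oE_a:0<a<d)$ is surjective, and its kernel is
\[
\cI=\Bigl\{p\in\oR\ :\ pU\in\sum_{0<a<d}\oA^+_a\,\oA^+_{d-a}\Bigr\}.
\]
\end{cor}

\begin{proof}
By Lemma~\ref{lem:generation}, the map is surjective and kills $\cI$. To construct an inverse $\cB\to\oR/\cI$, send $U$ to $1$ and $\oE_a$ to $0$ for $0<a<d$. We must check the relations of Proposition~\ref{prop:quadratic}, which we may take homogeneous in $\bN^I$. The only monomials not sent to zero are multiples of $1$, $U$ and $U^2$, of degrees $0$, $d$ and $2d$. In degrees $0$ and $2d$ there are no other products of at most two generators, and so no nontrivial relations. In degree $d$ a relation says that some $pU$ lies in $\sum_{0<a<d}\oE_a\oE_{d-a}$, and then $p\in\cI$.
\end{proof}

\subsection{Monopole operators and shuffle products}

\begin{lem}\label{lem:shuffle-monopole}\leavevmode
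\begin{enumerate}[(a)]
\item If $a_1+\dots+a_k=d$, the coefficient of $U$ in any element of $\cE_{a_1}\cdots\cE_{a_k}$ lies in $R_{a_1}*\dots*R_{a_k}$.
\item There is a graded algebra homomorphism $\rho\colon\cS\to\cA^+$ with $\rho(f)=E_a(f\T1)$ for $f\in R_a$. Here $E_a=0$ unless $a\le d$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\la$ be any nonnegative coweight of degree $\sum a_j$. We compute the coefficient of $u^\la$ in $E_{a_1}(f_1)\cdots E_{a_k}(f_k)$. Put $Y=\{q^nx:x\in X,\ 0\le n<\la_x\}$.

A term of the product is given by subsets $S_j$ with $\sum S_j=\la$. After all the shifts are moved to the right, its $j$-th factor is $f_j(Y_j,Y_j')\gamma(Y_j,Y_j')$, where $Y_j$ and $Y_j'$ are the images of $S_j$ and $X\setminus S_j$ under $\tau_{S_1+\dots+S_{j-1}}$. The sequences $(Y_j)$ that arise are exactly the ordered partitions of $Y$ with $|Y_j|=a_j$ in which $qy$ lies in a later block than $y$ whenever both belong to $Y$. Call these partitions admissible. As formal sums of monomials,
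\[
Y_j'=X-Y+\sum_{l<j}qY_l+\sum_{l>j}Y_l.
\]
Let us agree to omit the factor $[1]$ whenever it occurs in the denominator of $\gamma$, including inside $\zeta$. Then $\gamma$ is defined on all pairs from $q^\bZ X$. It is nonzero there, because each factor of its numerator contains an odd power of $t$. So the coefficient of $u^\la$ is
\begin{equation}\label{eq:coefficient}
\frac{\gamma(Y,X)}{\gamma(Y,Y)}\ \sum_{\text{admissible}}\ \prod_jf_j(Y_j,Y_j')\prod_{l<j}\zeta(Y_l,Y_j).
\end{equation}

For $u^\la=U$ we have $Y=X$, every partition is admissible, and $\prod_jf_j(Y_j,Y_j')$ is an element of $R_{a_1}\T\dots\T R_{a_k}$. This proves (a).

For (b), let $f_j\in R_{a_j}$ and $s=f_1*\dots*f_k$. Write $s$ in independent variables $\xi_y$, $y\in Y$. Multiply it by the product of the $[q^{-1}\xi_{qy}/\xi_y]$ over all pairs $y,qy\in Y$, and then set $\xi_y=y$. The only denominator of $\zeta(\xi_y,\xi_{y'})$ that can vanish under this substitution is $[q^{-1}\xi_{y'}/\xi_y]$, for $y'=qy$. So in an admissible term of $s$ the new factors cancel exactly the vanishing denominators, and every other term becomes zero. The result is the sum in \eqref{eq:coefficient}. Thus each coefficient of $E_{a_1}(f_1\T1)\cdots E_{a_k}(f_k\T1)$ is obtained from $s$ by a linear operation that depends only on $\la$. Hence $\rho$ is well defined, and it is multiplicative by construction.
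\end{proof}

\begin{prop}\label{prop:coulomb}
Let $\theta$ be generic, and put $\cK=\sum_{\theta(a)>0}\cA^+_a\cA^+_{d-a}$. Then $p\mapsto pU$ induces an isomorphism of left $R$-modules
\[
R/(R\cap\cJ_d)\simeq\cA^+_d/\cK.
\]
\end{prop}

\begin{proof}
Let $\la\ne\om_d$ be a nonnegative dominant coweight of degree $d$. The nonzero members of its chain are less than $d$ and add up to $d$, so $\theta$ is positive on one of them. List that one first. Lemma~\ref{lem:generation} gives $\cA_{\le\la}\subset\cK+\cA_{<\la}$. By induction, $\cA^+_d=RU+\cK$.

If $pU\in\cK$, take the coefficient of $U$. Lemmas~\ref{lem:generation} and~\ref{lem:shuffle-monopole}(a) give $p\in\cJ_d$. Conversely, if $p\in R\cap\cJ_d$, then $p\in\sum_{\theta(a)>0}\cS_a*\cS_{d-a}$ by Proposition~\ref{prop:denominators}. So $pU=\rho(p)$ lies in $\cK$.
\end{proof}

\section{Hikita conjectures}\label{sec:hikita}

\subsection{The fixed point scheme}
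Recall that $\cM_F^\times=\Spec K^{G_\bv\times F}(\cR_{G_\bv,\NN})$. Its ring of functions is graded by $\pi_1(G_\bv)$. The ideal of $(\cM_F^\times)^\nu$ is generated by the homogeneous elements whose degree pairs nontrivially with $\nu$. The decomposition $G_d=G_\bv\times\torus$ gives $\oA=\bC[\cM_F^\times][x_\infty^{\pm1},U^{\pm1}]$. Therefore
\begin{equation}\label{eq:fixed}
\bC[(\cM_F^\times)^\nu][x_\infty^{\pm1}]=\oA/(U-1,\ \oA_c:\theta(c)\ne0).
\end{equation}

\begin{lem}\label{lem:fixed}
For every regular $\nu$, the algebra \eqref{eq:fixed} is the algebra $\cB$ of Corollary~\ref{cor:indecomposable}.
\end{lem}

\begin{proof}
We have $\oA/(U-1)=\oA^+/(U-1)$. A product of generators whose degree $c$ has $\theta(c)\ne0$ contains a factor from some $\oE_a$ with $0<a<d$. So it suffices to show that these $\oE_a$ vanish in \eqref{eq:fixed}. This is clear if $\theta(a)\ne0$, which settles the case of generic $\theta$.

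Suppose that $\theta(a)=0$, and put $b=d-a$. A direct sum of semistable modules of dimensions $a$ and $b$ would be semistable but not stable. So one of $Z_a^{ss}$, $Z_b^{ss}$ is empty. We will show that both $\oE_a$ and $\oE_b$ vanish, so we may assume that $Z_a^{ss}=\varnothing$. Lemma~\ref{lem:unstable} and Proposition~\ref{prop:denominators} give $R_a\subset\sum_{\theta(a')>0}\cS_{a'}*\cS_{a-a'}$. Since $R_a\T1$ generates $P_a$ over $R$, we have $\cE_a=R\,\rho(R_a)$. Hence $\oE_a$ vanishes in \eqref{eq:fixed}.

At $t=1$, consider the automorphism of difference operators that fixes the coefficients and sends
\[
u^{\{x\}}\longmapsto (u^{\{x\}})^{-1}\prod_{y\ne x}\gamma(y,x)/\gamma(x,y).
\]
It sends $\gamma(S,X\setminus S)u^S$ to $U^{-1}\gamma(X\setminus S,S)u^{X\setminus S}$. So it preserves $\oA$, inverts $U$ and reverses degrees. It therefore acts on \eqref{eq:fixed}, and it takes $\oE_a$ onto $U^{-1}\oE_b$. Hence $\oE_b$ vanishes as well.
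\end{proof}

\subsection{K-theoretic Hikita conjecture}

\begin{thm}\label{thm:K}
For every quiver gauge theory, every flavor torus $F$ and every regular $\nu$, there is an isomorphism of $K_{G_\bv\times F}(\pt)$-algebras
\[
K^F(\wM)\simeq\bC[(\cM_F^\times)^\nu].
\]
\end{thm}

\begin{proof}
By Section~\ref{sec:setting} and Lemma~\ref{lem:fixed}, we may assume that $\theta$ is generic. Propositions~\ref{prop:quiver} and~\ref{prop:coulomb} give an isomorphism of $R$-modules
\[
K^\bT(\wM)[x_\infty^{\pm1}]\simeq\cA_d^+/\cK,\qquad 1\mapsto U.
\]
Set $t=1$. On the left, $K^\bT(\wM)/(t-1)=K^F(\wM)$. This is the localization sequence for $\wM\times\{0\}\subset\wM\times\bC$, with $\bT$ acting on $\bC$ by $t$. On the right, the image of $\cK$ is $\sum_{0<a<d}\oA_a^+\oA_{d-a}^+$, because $\oA$ is commutative and $\theta$ is positive on one of $a$, $d-a$. Hence
\[
K^F(\wM)[x_\infty^{\pm1}]\simeq\oR/\cI\simeq\cB\simeq\bC[(\cM_F^\times)^\nu][x_\infty^{\pm1}]
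\]
as quotients of $\oR$, by Corollary~\ref{cor:indecomposable} and Lemma~\ref{lem:fixed}. It remains to set $x_\infty=1$.
\end{proof}

\begin{ex}
Let $Q$ have one vertex and no arrows, and let $v=1$, so that $\wM=T^*\mathbb P^{w-1}$. The ideal $R\cap\cJ_d$ for $\theta(1,0)>0$ is generated by $p=\prod_{h=1}^w[t^{-1}m_hx_\infty/x]$. On the quiver side this is the usual relation in the K-theory of a projective space. On the Coulomb side it comes from $E_{(1,0)}(1)E_{(0,1)}(1)=pU$.
\end{ex}

\subsection{Homological Hikita conjecture}

\begin{thm}\label{thm:H}
Under the same assumptions, there is an isomorphism of graded $H^*_{G_\bv\times F}(\pt)$-algebras $H_F^*(\wM)\simeq\bC[\cM_\ff^\nu]$.
\end{thm}

\begin{proof}
Use equivariant Chow groups \cite{EG98} in Sections~\ref{sec:shuffle} and~\ref{sec:quiver}, and the homological Coulomb branch in Section~\ref{sec:coulomb}. Write characters additively and put $[\chi]=c_1(\chi)$. Then $R_c$ consists of symmetric polynomials, $qx$ and $zx$ mean $x+2t$ and $x+z$, and the specializations are $t=0$ and $x_\infty=0$. Properties \ref{C1}--\ref{C3} hold in this reading, and the proofs apply with the following changes.

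In Proposition~\ref{prop:denominators}, $f(X+z,Y)$ is a polynomial in $z$, and we take its constant coefficient in place of the sum of its coefficients. In Lemma~\ref{lem:unstable}, multiplication by a Koszul complex is replaced by the refined Gysin map of the zero section. In Lemma~\ref{lem:divisors}, the constant terms are arbitrary.

The proofs in Section~\ref{sec:quiver} then show that three conditions on $p\in R$ are equivalent: $p\in\cJ_d$; $\int_{\wM}p\beta=0$ for all tautological $\beta$; and $p$ vanishes in the equivariant Chow ring of $Z_d^s$. Vanishing in equivariant cohomology follows from the third condition and implies the second, so it is equivalent to them. The Kirwan map in cohomology is surjective \cite[Theorem~1.2 and Corollary~1.5]{MN18}. This gives $R/(R\cap\cJ_d)\simeq H^*_\bT(\wM)[x_\infty]$. It also shows that $H^*(\wM)$ is even, so $H^*_\bT(\wM)/(t)=H^*_F(\wM)$.

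The proof of Theorem~\ref{thm:K} now identifies the two algebras as quotients of $H^*_{G_\bv\times F}(\pt)$. Both quotient maps are graded, so the isomorphism is graded.
\end{proof}

\end{document}
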